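\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\{#1 \,:\, #2\}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leb}{\lambda}
\newcommand{\Tur}{\textup{T}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\CR}{\textup{CR}}
\newcommand{\MLR}{\textup{MLR}}
\DeclareMathOperator{\High}{High}

\begin{document}

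\title[A sequence defeated by every noncomputable oracle]{A computably random
sequence that is defeated by every noncomputable oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a computably random sequence that is not computably random
relative to any noncomputable oracle. This answers a question of Miller. So while a
PA degree suffices to defeat all sequences that are not Martin-L\"of random, the
strength needed to defeat a single computably random sequence can be as
small as possible. The sequence is $\Delta^0_2$, and no finite collection of
functionals can produce all of the winning martingales. We also show that an oracle is high for
computable randomness versus Martin-L\"of randomness exactly when it lies above a PA
degree in $\CR$-reducibility, and that such an oracle is PA-complete if it is low
for~$\Omega$.
\end{abstract}

\maketitle
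\tableofcontents

%%%%%%%%
\section{Introduction}
%%%%%%%%

Recall that a sequence $X\in 2^\w$ is \emph{computably random} if no computable
martingale succeeds on it. Let us say that an oracle $A$ \emph{defeats} $X$ if some
$A$-computable martingale succeeds on $X$, in other words, if $X$ is not computably
random relative to $A$. Computable randomness is strictly weaker than Martin-L\"of
randomness, but a fairly weak oracle can close the gap: every PA-complete oracle defeats
every sequence that is not Martin-L\"of random~\cite{FSY}. Greenberg, Miller, and
Nies~\cite{GMN} asked to what extent PA degrees are needed for this and for similar
tasks, and found a family of highness properties lying just below PA-completeness.

We consider the problem one sequence at a time. How strong must an oracle be in
order to defeat a given computably random sequence? It certainly has to be
noncomputable. Our main result is that for some sequences, nothing more is required.

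\begin{thm}\label{thm:main}
There is a $\Delta^0_2$ sequence $X$ that is computably random, but is not computably
random relative to any noncomputable oracle.
\end{thm}

%%%%%%%%
\subsection*{Preserving randomness}
%%%%%%%%

Miller asked whether every computably random sequence is computably random relative to
some noncomputable oracle~\cite[Question~1.2]{Blog}. Theorem~\ref{thm:main} gives a
negative answer. His question is one of four on relativized computable randomness in
the list~\cite{Blog}. Of the other three, the one on van Lambalgen's theorem was
answered by Bauwens~\cite{Bau}, and the two that we discuss below in connection with
$\High(\CR,\MLR)$ were answered by Liu~\cite{Liu}.

For the two neighbouring randomness notions the answer is positive. A Martin-L\"of
random sequence remains so relative to almost every oracle, by van Lambalgen's theorem.
A Schnorr random sequence remains so relative to every computably traceable oracle, and
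there are continuum many of these~\cite{TZ,KNS}.

Two earlier theorems come closest to ours. Nies~\cite{N05} proved that only the
computable sets are low for computable randomness. That is, every noncomputable oracle
defeats \emph{some} computably random sequence. His proof combines two facts about an
oracle that defeats none: it is hyperimmune-free~\cite{BN}, and it is $K$-trivial.
Theorem~\ref{thm:main} exchanges the quantifiers in this result, and its proof does not
use $K$-triviality. Bienvenu, Delle Rose, and Steifer~\cite{BDS} constructed a single
computably random sequence (even a partial computably random one) that is defeated by a
set of oracles of positive measure, and hence, by the zero-one law, by \emph{almost every} oracle. Their
method relies on the oracle being random. We have to reach all noncomputable oracles,
including those that are hyperimmune-free and those that are $K$-trivial.

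The oracles that defeat our sequence form the same class as the oracles that compute a
copy of the structures of Slaman~\cite{Sl} and Wehner~\cite{We}. The theorem gives an
example of this phenomenon in analysis as well. Brattka, Miller, and Nies~\cite{BMN}
showed that a real in $(0,1)$ is computably random if and only if every computable
nondecreasing function is differentiable at it. Applying their result relative to each
oracle, we obtain:

\begin{cor}
There is a real $z\in(0,1)$ such that for every $A$, some $A$-computable nondecreasing
function $[0,1]\to\mathbb R$ fails to be differentiable at $z$ if and only if $A$ is
noncomputable.
\end{cor}

The proof of Theorem~\ref{thm:main} relativizes. Hence for every $B$, some sequence is
computably random relative to $B$ but not relative to any $A>_\Tur B$.

%%%%%%%%
\subsection*{Uniformity}
%%%%%%%%

Our proof splits the noncomputable oracles into two cases, and in one of them the
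winning martingale depends on a further parameter. Infinitely many functionals are
indeed needed.

\begin{prop}\label{prop:nonuniform}
Let $X$ be computably random, and let $\Phi_1,\dots,\Phi_k$ be Turing functionals. For a
set of oracles $A$ of positive measure, none of $\Phi^A_1,\dots,\Phi^A_k$ is a total
martingale that succeeds on $X$.
\end{prop}

%%%%%%%%
\subsection*{The class \texorpdfstring{$\High(\CR,\MLR)$}{High(CR,MLR)}}
%%%%%%%%

At the other extreme are the oracles that defeat every sequence that is not
Martin-L\"of random. They form the class $\High(\CR,\MLR)$ of Franklin, Stephan, and
Yu~\cite{FSY}. Write $Y\le_{\CR}A$ if $A$ defeats every sequence that $Y$ defeats.
Liu~\cite{Liu} showed that an oracle in $\High(\CR,\MLR)$ need not be PA-complete,
settling the problem left open in~\cite{GMN}, and that $\le_{\CR}$ does not imply $\le_\Tur$. We
show that the second failure accounts for the first: up to $\le_{\CR}$, PA degrees are
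necessary after all.

\begin{thm}\label{thm:high}
The following are equivalent for an oracle $A$.
\begin{enumerate}
\item $A\in\High(\CR,\MLR)$.
\item Every nonempty $\Pi^0_1$ subclass of $2^\w$ has a member $Y$ such that
$\CR^A\subseteq\MLR^Y$.
\item $Y\le_{\CR}A$ for some PA-complete $Y$.
\end{enumerate}
Moreover, if $A$ is low for $\Omega$, then these conditions hold if and only if $A$ is
PA-complete.
\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:tools}--\ref{sec:verification}.
The two shorter results are independent of it, and are proved in
Sections~\ref{sec:nonuniform} and~\ref{sec:high}.

%%%%%%%%
\subsection*{Notation}
%%%%%%%%

We write $\CR^A$ and $\MLR^A$ for the classes of sequences that are computably random
and Martin-L\"of random relative to $A$, and $\leb$ for Lebesgue measure. A
\emph{martingale} is a function $M\colon 2^{<\w}\to\mathbb Q_{\ge0}$ with
$M(\s0)+M(\s1)=2M(\s)$. It \emph{succeeds} on $X$ if it is unbounded on the initial
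segments of $X$.

We use two standard facts; see~\cite[Chapter~7]{N09}. From a martingale we can
uniformly compute one that tends to infinity along every sequence on which the first
succeeds (the \emph{savings trick}). And an $A$-computable real-valued supermartingale
is majorized by an $A$-computable martingale whose initial capital is only slightly
larger.

%%%%%%%%
\section{Bets and guards}\label{sec:tools}
%%%%%%%%

We begin with the idea. The sequence $X$ consists of longer and longer blocks. Most
blocks are chosen to minimize a finite weighted sum of computable martingales. An
oracle can predict such a block if it waits for these martingales to converge. It cannot
afford to wait for all candidates, because some are partial and its own martingale must
be total. So we share out the waiting. Each computation is assigned to the oracles that
extend a single string $\rho$; we call this a \emph{hold} on $\rho$. If the computation
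converges, these oracles can win a bet. Sharing out the risk of divergence in this way
is the idea behind the fireworks technique, which goes back to Kurtz's
proof~\cite{Kur} that almost every degree is hyperimmune, and which is used
in~\cite{BDS}.

If a hold is never closed, then the oracles extending $\rho$ are stranded, and we cannot
discard them as one does in a measure argument. Instead, $X$ compensates them. It contains
a signal, called a \emph{mark}, that tells every oracle to make a small bet, and the
oracles extending $\rho$ win this bet. An oracle that is stranded infinitely often
defeats $X$ through these bets. An oracle that is stranded only finitely often can
ignore finitely many holds and wait for the rest.

We can afford to compensate $\rho$ only if the computable martingales have not
themselves bet on $\rho$. We check this before opening the hold. The check fails for
only boundedly many strings of each length, so for a fixed finite set of martingales,
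only finitely many oracles eventually receive no holds, and they are computable. However, $X$ can
devote only finitely many blocks to that set of martingales, and so what we actually miss is a
neighbourhood of these oracles. We make each neighbourhood so small that it separates
the present exceptions from the \emph{next} ones. Then only computable oracles lie in almost all
of the neighbourhoods. A similar look-ahead occurs in the work of Csima and
Montalb\'an~\cite{CM} on $K$-triviality. A tree of strategies supplies the necessary
guesses.

%%%%%%%%
\subsection{Blocks}
%%%%%%%%

Let $\Sigma_n$ be the set of binary strings with $4^n$ bits, and let
$L_n=\sum_{v<n}4^v$. A \emph{word of length $n$} is a sequence $x_0\cdots x_{n-1}$ with
$x_v\in\Sigma_v$; we call $x_v$ the \emph{block at position $v$}. We identify such a word
with a binary string of $L_n$ bits, but the length of a word always counts blocks. An
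infinite sequence $X$ is cut into blocks in the same way, and $X[n]$ is the word formed
by its first $n$ blocks.

Let $B\subseteq\Sigma_n$ have density $p>0$, and let $0<\epsilon<1$ be rational. At a word of length
$n$, a martingale \emph{stakes $\epsilon$ on $B$} if it multiplies its capital by
$1-\epsilon+\epsilon/p$ when the next block is in $B$, and by $1-\epsilon$ otherwise.
This is a fair bet, and averaging determines the values inside the block. If
$p\le\epsilon/2$, then winning the bet at least doubles the capital.

%%%%%%%%
\subsection{Guards}
%%%%%%%%

Let $M_0,M_1,\dots$ be an effective list of the partial computable functions
$2^{<\w}\to\mathbb Q_{\ge0}$. We say that $M_i$ is \emph{ready at level $n$} if it is
defined on all strings with at most $L_n$ bits, satisfies the martingale equation
there, and has initial capital at most $1$. This is a c.e.\ relation. During the
construction, ``ready'' means that readiness has been observed by the current stage.
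Call $M_i$ \emph{total} if it is ready at every level. If $X$ is not computably random,
then some total $M_i$ tends to infinity along $X$.

Every block that we choose will be labelled with a finite set of indices, its
\emph{guard}. Suppose that $\s$ is a word of length $n$ whose blocks have guards
$G_0,\dots,G_{n-1}$, and that the next block is to have guard $G$. The
\emph{potential} for this block is
\begin{equation}\label{eq:potential}
D=1+\sum_{i\in G}2^{-i-u_i-L_{u_i}}M_i,
\end{equation}
where $u_i$ is the least $u\le n$ such that $i\in G_v$ whenever $u\le v<n$. So $M_i$
receives a small weight when it enters the guard, and keeps this weight for as long as it stays.

The construction declares certain words to be \emph{marks}, at most one of each
length. Suppose that $M_i$ is ready at level $n+1$ for all $i\in G$. The \emph{greedy
block} after $\s$ with guard $G$ is the lexicographically least $x$ that minimizes $D(\s x)$ among
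those $x\in\Sigma_n$ for which $\s x$ has not yet been declared a mark. To
\emph{extend greedily} is to append greedy blocks one after another.

Let $C(\s,G)$ be the set of blocks that, for some choice of
$\seq{u_i}_{i\in G}\in\{0,\dots,n\}^G$ in~\eqref{eq:potential}, are the least minimizer
of $D(\s x)$ over all $x\in\Sigma_n$. This set does not depend on the guards of $\s$, and it can be
computed from $\s$ and $G$.

\begin{lem}\label{lem:greedy}
Let $x$ be the greedy block after a word $\s$ of length $n$, with guard $G$.
\begin{enumerate}
\item $D(\s x)\le(1-2^{-4^n})^{-1}D(\s)$.
\item If there is no mark of length $n+1$, then $x\in C(\s,G)$.
\item If $n\ge1$ and $|G|\le n$, then $C(\s,G)$ has density at most $2^{-n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The average of $D(\s y)$ over $y\in\Sigma_n$ is $D(\s)$, and at most one of the
$2^{4^n}$ blocks is excluded. This gives (1), and (2) is immediate. For (3), we have
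$|C(\s,G)|\le(n+1)^n\le2^{n^2}$ and $n^2+n+2\le4^n$.
\end{proof}

%%%%%%%%
\subsection{Light and heavy strings}
%%%%%%%%

Let $1\le a<n$. Cut the first $2^n(a+1)\le4^n$ bits of a block in $\Sigma_n$ into pieces
of $a+1$ bits, indexed by the binary strings $\rho$ of length $n$. Let $B_a(\rho)$ be
the set of blocks whose piece with index $\rho$ consists of zeros. These $2^n$ events are
independent, and each has density $2^{-a-1}$.

Let $\nu$ be a word of length $n$, and let $D$ be the potential for the next block. We
say that $\rho$ is \emph{$a$-light} at $\nu$ if
\begin{equation}\label{eq:light}
D(\nu x)\le(1+2^{-a})D(\nu)\quad\text{for some }x\in B_a(\rho).
\end{equation}
Otherwise $\rho$ is \emph{$a$-heavy}.

\begin{lem}\label{lem:heavy}
The number of $a$-heavy strings is at most a constant $b(a)$ that depends only on $a$.
\end{lem}

\begin{proof}
Let $\epsilon=2^{-a}$, and suppose that $h$ strings are heavy. The union of their events
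has density $1-(1-\epsilon/2)^h$, and $D(\nu x)>(1+\epsilon)D(\nu)$ for every $x$ in this union. Since
$D(\nu)>0$ is the average of $D(\nu x)$, we get
$(1+\epsilon)(1-(1-\epsilon/2)^h)\le1$. Hence
$(1-\epsilon/2)^h\ge\epsilon/(1+\epsilon)$, which bounds $h$.
\end{proof}

%%%%%%%%
\section{The construction}\label{sec:construction}
%%%%%%%%

%%%%%%%%
\subsection{The tree}
%%%%%%%%

There are three kinds of nodes. The root is a testing node for $0$.
\begin{itemize}
\item A \emph{testing node} $\alpha$ for $e$ has outcomes $\infty$ and $\fin$, with
$\infty$ on the left. The node $\alpha\conc\fin$ is a testing node for $e+1$, and
$\alpha\conc\infty$ is a guessing node.
\item The outcomes of a \emph{guessing node} are the triples $(\ell,S,j)$, where
$\ell,j\in\w$ and $S$ is a set of binary strings of length $\ell$. They are ordered
effectively from left to right in order type $\w$. Each child is a stretching node.
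\item A \emph{stretching node} has a single child. If the last testing node before it
is for $e$, then this child is a testing node for $e+1$.
\end{itemize}
Fix a computable injection $\beta\mapsto\#\beta$ from nodes to numbers, such that
$\#\beta$ exceeds the length of $\beta$, the codes of the proper initial segments of
$\beta$, and every $\ell$ that occurs in an outcome along $\beta$.

Let $J(\beta)$ be the set of $e$ such that $\alpha\conc\infty\preceq\beta$ for some
testing node $\alpha$ for $e$. If $\alpha$ is a testing node for $e$, put
$J^+(\alpha)=J(\alpha)\cup\{e\}$. Its \emph{predecessor} $\alpha^-$ is the longest
testing node with $\alpha^-\conc\infty\preceq\alpha$; if there is none, let
$\alpha^-=\alpha$.

We order the nodes linearly by priority. Let $\beta\lhd\beta'$ if $\beta$ is to the left
of $\beta'$ or is a proper initial segment of $\beta'$, with one exception: \emph{a
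testing node $\alpha$ comes after all nodes that extend $\alpha\conc\infty$}. Thus $\alpha$
sits between its two subtrees.

%%%%%%%%
\subsection{The plan}
%%%%%%%%

At any moment, a testing or stretching node is either \emph{idle} or has a task.
Initially all are idle. A node with a task may own one \emph{segment}, which is a finite
run of blocks with their guards. The \emph{plan} is the word obtained by concatenating
the owned segments in the order $\lhd$.

Whenever a node \emph{acts}, it first \emph{resets} all nodes that come after it in
$\lhd$. A node that is reset becomes idle, its segment is removed, and its open hold, if
it has one, is closed. Marks, and the announcements and records described below, are never
withdrawn. Starting a task is an action. The \emph{base} of the task is the plan just
after the resulting resets.

At stage $s$ we visit nodes, starting at the root. A visited node either takes an
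outcome, and we go on to that child, or it ends the stage. The stage also ends if the
next node $\beta$ has $\#\beta\ge s$; in that case $\beta$ is not visited.

%%%%%%%%
\subsection{Testing nodes}
%%%%%%%%

The task of a testing node $\alpha$ is called a \emph{round}. Let $a=\#\alpha$. The
following steps are performed in order, at most one per visit, and each is an action.
Steps (T1)--(T5) end the stage.
\begin{enumerate}[label=(T\arabic*),itemsep=3pt]
\item If $\alpha$ is idle when visited at stage $m$, it starts a round. Let $\pi$ be the
base.
\item Wait for a visit, at stage $n$ say, at which $M_i$ is ready at level $m+1$ for all
$i\in J(\alpha)$. Extend $\pi$ greedily with guard $J(\alpha)$ to a word $\mu$ of length
$m+1$. Declare $\mu$ a mark, and \emph{announce} $(\mu,n,\alpha)$.
\item Wait for a visit at which $M_i$ is ready at level $n+1$ for all $i\in J(\alpha)$.
Extend $\mu$ greedily with guard $J(\alpha)$ to a word $\nu$ of length $n$. Give the next
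block guard $J(\alpha)$ as well. \emph{Record} the set $H_\alpha(n)$ of strings of length
$n$ that are $a$-heavy at $\nu$. For each $a$-light $\rho$, choose a block $x_\rho$ as
in~\eqref{eq:light}.
\end{enumerate}
The next two steps are carried out for each light $\rho$ in turn.
\begin{enumerate}[resume,label=(T\arabic*),itemsep=3pt]
\item At the next visit, at stage $t$ say, $\alpha$ places the segment that extends $\pi$
to $\nu x_\rho$. It \emph{opens a hold} on $\rho$, with \emph{position} $t$.
\item Wait for a visit at which $M_i$ is ready at level $t+1$ for all $i\in J^+(\alpha)$.
Then close the hold and remove the segment. We say that this hold has been
\emph{honoured}.
\end{enumerate}
Finally:
\begin{enumerate}[resume,label=(T\arabic*)]
\item At the next visit, $\alpha$ \emph{completes} the round, becomes idle, and takes the
outcome $\infty$.
\end{enumerate}
Waiting is not an action. While waiting in (T2) or (T3), $\alpha$ ends the stage when it
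is visited. While waiting in (T5), it takes the outcome $\fin$. Note that the words
$\mu$ and $\nu$ do not enter the plan until (T4).

%%%%%%%%
\subsection{Guessing nodes}
%%%%%%%%

For a testing node $\alpha$ and $k\in\w$, let $K_{\alpha,k}$ be the class of $Y\in2^\w$
such that $Y\uh n\in H_\alpha(n)$ for every $n\ge k$ for which $H_\alpha(n)$ is ever
recorded. Let $F_\alpha=\bigcup_kK_{\alpha,k}$. By the recursion theorem we may use an
index for the c.e.\ set of all records, and so we have $\Pi^0_1$ indices for the classes
$K_{\alpha,k}$, uniformly.

Let $\gamma=\alpha\conc\infty$ be a guessing node. A pair $(\ell,S)$ is \emph{correct}
for $\gamma$ if
\begin{itemize}
\item $\ell>\#\gamma$ and $S=\set{Y\uh\ell}{Y\in F_{\alpha^-}}$; and
\item distinct members of $F_{\alpha^-}\cup F_\alpha$ differ below $\ell$.
\end{itemize}
By compactness, the statement that a given string extends to a member of $F_\alpha$ is
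$\Sigma^0_2$. So the first condition is a Boolean combination of $\Sigma^0_2$ statements,
and the second is $\Pi^0_2$. In particular, correctness is $\Sigma^0_3$. Fix uniformly
c.e.\ sets $W_{\gamma,(\ell,S,j)}$ such that $(\ell,S)$ is correct for $\gamma$ if and
only if $W_{\gamma,(\ell,S,j)}$ is infinite for some $j$.

When $\gamma$ is visited at stage $s$, it looks among its first $s$ outcomes for a $w$
such that the number of elements enumerated into $W_{\gamma,w}$ by stage $s$ exceeds the
number of times that $\gamma$ has already taken $w$. It takes the leftmost such outcome,
and ends the stage if there is none. Guessing nodes never act.

%%%%%%%%
\subsection{Stretching nodes}
%%%%%%%%

Let $\beta=\alpha\conc\infty\conc(\ell,S,j)$. It works with the predecessor $\alpha^-$.
Each of the following two steps is an action and ends the stage.
\begin{enumerate}[label=(S\arabic*),itemsep=3pt]
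\item If $\beta$ is idle when visited at stage $s$, it starts a task. Let $\pi$ be the base.
\item Wait for a visit at which there is an $n>s$, no larger than the current stage,
with two properties: $M_i$ is ready at level $n$ for all $i\in J^+(\alpha^-)$; and every
$Y\in2^\w$ with $Y\uh\ell\notin S$ extends a string on which $\alpha^-$ has honoured a
hold with position strictly between $s$ and $n$. For the least such $n$, extend $\pi$
greedily with guard $J^+(\alpha^-)$ to length $n$, and place the new blocks as the
segment of $\beta$.
\end{enumerate}
The condition in (S2) concerns finitely many cylinders, so it is decidable. While waiting,
$\beta$ ends the stage when it is visited. After (S2), and until it is reset, it takes its
only outcome without acting.

\medskip
This completes the construction. The following can be read off from it.

\begin{obs}\label{obs:basic}\leavevmode
\begin{enumerate}
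\item At each stage, at most one step other than (T6) is performed. So there is at most
one mark of each length, and there is no mark of length $t+1$ if (T2) or (T4) is
performed at stage $t$.
\item The plan changes only at its end. During a task, the segments of the nodes that come
earlier in $\lhd$ do not change, so they always form the base of the task.
\item A block chosen at stage $t$ has position less than $t$. At the beginning of a stage
$s>0$, the plan has length less than $s$.
\end{enumerate}
\end{obs}

%%%%%%%%
\section{Every noncomputable oracle wins}\label{sec:verification}
%%%%%%%%

%%%%%%%%
\subsection{The true path}
%%%%%%%%

\begin{lem}\label{lem:finite}
If $\alpha$ records infinitely many sets, then $F_\alpha$ is finite and all of its
members are computable.
\end{lem}

\begin{proof}
Any finitely many distinct members of $F_\alpha$ have distinct initial segments in
$H_\alpha(n)$ for every sufficiently large recorded $n$. So $|F_\alpha|\le b(\#\alpha)$ by
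Lemma~\ref{lem:heavy}. Each member of $F_\alpha$ lies in one of the finite $\Pi^0_1$ classes
$K_{\alpha,k}$, and hence is computable.
\end{proof}

A node is \emph{true} if it is visited infinitely often, and nodes to its left are visited
at only finitely many stages.

\begin{lem}\label{lem:true}
Every true node has a true child. Furthermore:
\begin{enumerate}
\item Let $\alpha$ be a true testing node for $e$. If $M_e$ is total, then
$\alpha\conc\infty$ is true; in this case $\alpha$ starts infinitely many rounds and
completes all but finitely many of them. Otherwise $\alpha\conc\fin$ is true, and $\alpha$
acts only finitely often.
\item If $\gamma\conc(\ell,S,j)$ is true, then $(\ell,S)$ is correct for $\gamma$.
\item A true stretching node acts only finitely often, and eventually owns a segment that
is never removed.
\end{enumerate}
\end{lem}

\begin{proof}
The root is true. Let $\beta$ be true, and assume the lemma for the proper initial
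segments of $\beta$. Then $M_i$ is total for all $i\in J(\beta)$. Consider the nodes
$\delta\lhd\beta$ that do not extend $\beta$. Each is to the left of $\beta$, or is a
guessing or stretching node along $\beta$, or is a testing node with
$\delta\conc\fin\preceq\beta$. So after some stage $s_0$, none of them acts.

Suppose that $\beta=\alpha$ is a testing node for $e$. After stage $s_0$, it can be reset
only by nodes extending $\alpha\conc\infty$, and these are visited only when $\alpha$ has
just become idle. So its rounds are no longer interrupted. The waits in (T2) and (T3)
end. If $M_e$ is total, then so do the waits in (T5), and every such round is completed. If $M_e$ is not
total, then no hold with a sufficiently large position can be honoured. A round with
$2^n>b(\#\alpha)$ has a light string, and so opens a hold, whose position exceeds $n$. Hence
$\alpha$ eventually waits in (T5) forever. This proves (1).

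Suppose that $\beta=\alpha\conc\infty$ is a guessing node. By (1), both $\alpha$ and
$\alpha^-$ record infinitely many sets. By Lemma~\ref{lem:finite}, there is a correct pair.
Let $w$ be leftmost such that $W_{\beta,w}$ is infinite. Each of the finitely many outcomes
to the left of $w$ is taken only finitely often, and so $w$ is taken infinitely often. This
proves (2).

Finally, suppose that $\beta=\alpha\conc\infty\conc(\ell,S,j)$. It is never reset after
stage $s_0$, so it starts a last task, at some stage $s$. Let $Y\uh\ell\notin S$. By (2),
$Y\notin F_{\alpha^-}$, so $Y\uh r$ is light for infinitely many $r$ for which
$H_{\alpha^-}(r)$ is recorded. Almost all rounds of $\alpha^-$ are completed. Therefore
$\alpha^-$ honours a hold on an initial segment of $Y$ with position greater than $s$. By
compactness, finitely many such holds cover all of these $Y$. Also, $M_i$ is total for all
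$i\in J^+(\alpha^-)$. So the wait in (S2) ends, which proves (3).
\end{proof}

A segment is \emph{permanent} if it is never removed after it has been placed. By
Observation~\ref{obs:basic}(2), the segments that precede a permanent segment in the plan are
permanent too. There are infinitely many total $M_e$, hence infinitely many true stretching
nodes, and hence infinitely many permanent segments. Let $X$ be their concatenation. The
halting problem can decide whether a segment placed at a given stage is permanent, so
$X$ is $\Delta^0_2$. Note that each node owns at most one permanent segment.

\begin{lem}\label{lem:owners}
If $\delta$ is true, then all but finitely many permanent segments are owned by nodes that
extend $\delta$.
\end{lem}

\begin{proof}
Infinitely many true stretching nodes extend $\delta$, and each of them acts. So every node to
the right of $\delta$ is reset at arbitrarily late stages, and owns no permanent segment.
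Only finitely many nodes that are to the left of $\delta$, or are initial segments of it, are
ever visited.
\end{proof}

%%%%%%%%
\subsection{The computable martingales fail}
%%%%%%%%

\begin{lem}\label{lem:random}
$X$ is computably random.
\end{lem}

\begin{proof}
Let $G_n$ and $D_n$ be the guard and the potential of the block of $X$ at position $n$. This
block is either greedy, or is the last block $x_\rho$ of the permanent segment of a testing
node $\alpha$. By Lemma~\ref{lem:greedy}(1) and \eqref{eq:light},
\[
D_n(X[n+1])\le c_nD_n(X[n]),
\]
where $c_n=(1-2^{-4^n})^{-1}$ in the first case and $c_n=1+2^{-\#\alpha}$ in the second. Each
$\alpha$ occurs at most once, so $\prod_nc_n<\infty$.

In passing from $D_n$ to $D_{n+1}$, some terms are dropped, some keep their weights, and the
new terms have $u_i=n+1$. Since $M_i(X[n+1])\le2^{L_{n+1}}$ for $i\in G_{n+1}$, we get
\[
D_{n+1}(X[n+1])\le D_n(X[n+1])+\sum_i2^{-i-n-1}\le c_nD_n(X[n])+2^{-n}.
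\]
It follows that $D_n(X[n])$ is bounded.

Let $M_e$ be total. Let $\alpha$ be the true testing node for $e$, and let $\alpha'$ be the next
true testing node such that $\alpha'\conc\infty$ is true. Every node that extends
$\alpha'\conc\infty$ uses only guards that contain $e$. By Lemma~\ref{lem:owners}, $e\in G_n$
for almost all $n$. So $M_e$ has the same positive weight in almost all $D_n$, and therefore
$M_e(X[n])$ is bounded. Thus no total $M_e$ tends to infinity along $X$.
\end{proof}

%%%%%%%%
\subsection{Oracles that are often stranded}
%%%%%%%%

We first check that $X$ does not give a signal by accident.

\begin{lem}\label{lem:marks}
A mark is an initial segment of $X$ if and only if the round in which it was declared
places a permanent segment.
\end{lem}

\begin{proof}
If the round places a permanent segment, then $X$ extends the word $\nu$ of that round, and so it
extends the mark.

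Conversely, let $\mu$ be a mark that is an initial segment of $X$. Say that $\alpha$ declared it
at stage $n$, in a round started at stage $m$; so $\mu$ has length $m+1$. The block of $X$ at
position $m$ belongs to the permanent segment of some node $\beta$. It was chosen at a stage
$t>m$, in the task that placed this segment, and $\beta$ is never reset after stage $t$. No
announcement was made at stage $m$, so the block is not of the form $x_\rho$. Hence it was
chosen greedily.

We cannot have $t>n$, since a greedy choice would then have avoided $\mu$. Suppose that $m<t<n$.
At stage $t$, the node $\alpha$ was waiting in (T2), so $\beta\ne\alpha$. The action of $\beta$ did
not reset $\alpha$, so $\alpha\lhd\beta$. But then $\alpha$ resets $\beta$ at stage $n$, which is a
contradiction. So $t=n$. By Observation~\ref{obs:basic}(1), $\beta=\alpha$, and the task in
question is the round in which $\mu$ was declared.
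\end{proof}

We say that a hold on $\rho$ \emph{strands} the oracle $A$ if $\rho$ is an initial segment of $A$
and the hold is never closed.

\begin{lem}\label{lem:stranded}
If infinitely many holds strand $A$, then $A$ defeats $X$.
\end{lem}

\begin{proof}
Define a martingale with initial capital $1$ as follows. At a word $\s$ of length $n$, run the
construction through stage $n$. If a triple $(\mu,n,\alpha)$ is announced at that stage and $\s$
extends $\mu$, then stake $2^{-\#\alpha}$ on $B_{\#\alpha}(A\uh n)$. Otherwise do not bet. This
martingale is total and $A$-computable.

By Lemma~\ref{lem:marks}, along $X$ it bets exactly on the last blocks of the permanent segments of
testing nodes. There is at most one such bet for each node, so all of the losses together
multiply the capital by at least $\prod_{a\ge1}(1-2^{-a})>0$.

Suppose that a hold opened by $\alpha$ on $\rho$ strands $A$. The segment that was placed with this
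hold is permanent. Its last block is $x_\rho\in B_{\#\alpha}(\rho)$, at position $n=|\rho|$, and
$\rho=A\uh n$. So the bet at this position is won, and the capital at least doubles. This happens
infinitely often.
\end{proof}

%%%%%%%%
\subsection{Oracles that are rarely stranded}
%%%%%%%%

Let $\alpha_0,\alpha_1,\dots$ list, in order of length, the testing nodes $\alpha$ for which
$\alpha\conc\infty$ is true. Thus $\alpha_{k+1}^-=\alpha_k$. Let
$\beta_k=\alpha_{k+1}\conc\infty\conc(\ell_k,S_k,j_k)$ be the true child of
$\alpha_{k+1}\conc\infty$. The next lemma is where we use the look-ahead.

\begin{lem}\label{lem:lookahead}
If $A\uh\ell_k\in S_k$ for almost all $k$, then $A$ is computable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:true}(2) and the choice of codes,
$\ell_k<\#(\alpha_{k+2}\conc\infty)<\ell_{k+1}$. Suppose that $A\uh\ell_k\in S_k$ for all
$k\ge k_0$. By correctness, for each such $k$ there is a $Y_k\in F_{\alpha_k}$ that agrees with $A$
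below $\ell_k$. Then $Y_k$ and $Y_{k+1}$ are members of $F_{\alpha_k}\cup F_{\alpha_{k+1}}$ that
agree below $\ell_k$, so by correctness again, they are equal. Hence $A=Y_{k_0}$, which is computable
by Lemma~\ref{lem:finite}.
\end{proof}

\begin{lem}\label{lem:waiting}
If $A$ is noncomputable and only finitely many holds strand $A$, then $A$ defeats $X$.
\end{lem}

\begin{proof}
Let $t_0$ exceed the positions of all holds that strand $A$. Define a martingale with initial capital
$1$ as follows. At a word $\s$ of length $t\ge t_0$, run the construction through stage $t$. Suppose that at
this stage, a node $\alpha$ opens a hold on an initial segment of $A$. Continue to run the construction
until the hold is closed, as it must be by the choice of $t_0$. If it is honoured, stake $2^{-t-1}$ on
$C(\s,J^+(\alpha))$. In all other cases do not bet.

If the hold is honoured, then $M_i$ is ready at level $t+1$ for all $i\in J^+(\alpha)$, so we can
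compute $C(\s,J^+(\alpha))$ for every $\s$ of length $t$. Thus the martingale is total and $A$-computable.
All of the losses together multiply its capital by at least $\prod_t(1-2^{-t-1})>0$. Since
$|J^+(\alpha)|\le\#\alpha<t$, Lemma~\ref{lem:greedy}(3) shows that each win at least doubles the capital.
It remains to find infinitely many wins along $X$.

By Lemma~\ref{lem:lookahead}, there are infinitely many $k$ with $A\uh\ell_k\notin S_k$. Fix one that is so
large that the last task of $\beta_k$ starts at a stage $s\ge t_0$. Let $n$ be the number found in step
(S2) of this task. Then $\alpha_k$ honoured a hold on an initial segment of $A$ with a position $t$ such
that $s<t<n$. The base of the task has length less than $s$. So the block of $X$ at position $t$ belongs to the
permanent segment of $\beta_k$, and it is the greedy block with guard $J^+(\alpha_k)$. By
Observation~\ref{obs:basic}(1), there is no mark of length $t+1$. By Lemma~\ref{lem:greedy}(2), the block
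lies in $C(X[t],J^+(\alpha_k))$, and so the bet at position $t$ is won. Different values of $k$ give different
segments, and hence different positions.
\end{proof}

Lemmas~\ref{lem:random}, \ref{lem:stranded}, and~\ref{lem:waiting} complete the proof of
Theorem~\ref{thm:main}.

%%%%%%%%
\section{Finitely many functionals do not suffice}\label{sec:nonuniform}
%%%%%%%%

The following argument averages over the oracles, as is usual when one derandomizes a probabilistic
martingale; compare~\cite{BDS}.

\begin{proof}[Proof of Proposition~\ref{prop:nonuniform}]
By the savings trick, we may assume that if $\Phi_j^A$ is a total martingale that succeeds on $X$, then
it tends to infinity along $X$. We may also assume that its initial capital is at most $1$. Define
readiness for $\Phi^A_j$ as in Section~\ref{sec:tools}. We find $\Pi^0_1$ classes
$2^\w=P_0\supseteq P_1\supseteq\dots\supseteq P_k$ of positive measure such that for almost every
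$A\in P_j$, the function $\Phi_j^A$ is not a total martingale that succeeds on $X$.

Suppose that we have $P_{j-1}$. If for some $n$, the class of $A\in P_{j-1}$ such that $\Phi_j^A$ is not
ready at level $n$ has positive measure, then let $P_j$ be this class.

Otherwise, fix a rational $r$ with $0<r<\leb(P_{j-1})$. Let $Z_{n,t}$ be the clopen set of $A$ in the stage
$t$ approximation to $P_{j-1}$ for which $\Phi_j^A$ is not seen to be ready at level $n$ within $t$ steps.
For each $n$, these sets decrease to a null set. So we can compute a $t(n)$ with
$\leb(Z_{n,t(n)})<r2^{-n-1}$. Let $P_j$ be the class of $A\in P_{j-1}$ such that for every $n$, $\Phi_j^A$ is
ready at level $n$ within $t(n)$ steps. It has positive measure.

For every $A$, let $d^A$ agree with $\Phi_j^A$ through the levels at which this time bound is met, up to
its first failure, and be $0$ from then on. Then $d^A$ is a supermartingale, and each of its values depends
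on a computably bounded part of $A$. So $\int d^A\,d\leb(A)$ is a computable supermartingale, and it is
bounded along $X$. By Fatou's lemma, $\liminf_nd^A(X\uh n)<\infty$ for almost every $A$. Since $d^A=\Phi_j^A$
for $A\in P_j$, the class $P_j$ is as required.
\end{proof}

%%%%%%%%
\section{Oracles that defeat every non-ML-random sequence}\label{sec:high}
%%%%%%%%

We say that a martingale $d$ \emph{covers} a set $U$ of strings if its initial capital is less than $1$,
and it reaches a value of at least $1$ along every sequence that has an initial segment in $U$. We use the
following result.

\begin{prop}[Bienvenu and Miller~{\cite[Proposition~20]{BM}}]\label{prop:BM}
If $A\in\High(\CR,\MLR)$, then every c.e.\ set of strings that generates an open set of measure less than
$1$ is covered by an $A$-computable martingale.
\end{prop}

Let $\seq{U_n^Y}$ be a universal Martin-L\"of test relative to $Y$, given by sets of strings that are c.e.\
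in $Y$, uniformly in $n$ and $Y$. For a string $\xi$, let $U_n^\xi$ be the part that is enumerated with
oracle $\xi$ in $|\xi|$ steps.

\begin{lem}\label{lem:restart}
If an $A$-computable martingale $d$ covers $U_n^Y$ for some $n$, then $\CR^A\subseteq\MLR^Y$.
\end{lem}

\begin{proof}
Bet in the same proportions as $d$ until $d$ reaches $1$, and then start again on the remaining tail. If
$Z\notin\MLR^Y$, then no tail of $Z$ is in $\MLR^Y$, so every pass ends. Each pass multiplies the capital
by at least $1/d(\seq{})>1$.
\end{proof}

The next proof adapts the case distinction that Greenberg, Miller, and Nies~\cite{GMN} used to show that a
martingale majorizing the optimal c.e.\ supermartingale has PA degree.

\begin{lem}\label{lem:subclass}
Suppose that $A\in\High(\CR,\MLR)$ does not compute $\emptyset'$, and let $P\subseteq2^\w$ be a nonempty
$\Pi^0_1$ class. There is a nonempty $\Pi^0_1(A)$ class $Q\subseteq P$ such that $\CR^A\subseteq\MLR^Y$ for
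all $Y\in Q$.
\end{lem}

\begin{proof}
Let $T$ be a computable tree with $[T]=P$. If $n\ge2$ enters $\emptyset'$ at stage $s$, choose a string
$\xi\in T$ of length $s$ and enumerate all of $U_n^\xi$ into $U$. Then $U$ generates an open set of measure at
most $1/2$. By Proposition~\ref{prop:BM}, some $A$-computable $d$ covers $U$. We may assume that $d$ stops
betting once it reaches $1$. Then $d(\tau)\ge1$ for all $\tau\in U$, since otherwise $d$ would stay below $1$
along some extension of $\tau$. For $n\ge2$, let
\[
Q_n=\set{Y\in P}{d(\tau)\ge1\text{ for all }\tau\in U_n^Y}.
\]
These classes are uniformly $\Pi^0_1(A)$.

Suppose that they are all empty. By compactness, $A$ can compute an $s(n)$ such that for every $\xi\in T$ of
length at least $s(n)$, some $\tau\in U_n^\xi$ has $d(\tau)<1$. Then $n$ does not enter $\emptyset'$ at any
stage $s\ge s(n)$. So $A$ computes $\emptyset'$, contrary to our assumption. Hence some $Q_n$ is nonempty,
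and it is as required by Lemma~\ref{lem:restart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Assume (1), and let $P$ be a nonempty $\Pi^0_1$ class. If $A$ does not compute $\emptyset'$, apply
Lemma~\ref{lem:subclass}. If it does, let $Y\in P$ be low. Then $A$ computes the real-valued martingale that
gives the conditional measure of the open set generated by $U_2^Y$. A martingale that majorizes it, with initial
capital less than $1$, covers $U_2^Y$, and Lemma~\ref{lem:restart} applies. This proves (2).

To derive (3) from (2), use the class of $\{0,1\}$-valued diagonally noncomputable functions, and recall that
$\MLR^Y\subseteq\CR^Y$. Condition (3) implies (1) because every PA-complete oracle is in
$\High(\CR,\MLR)$~\cite{FSY}.

It remains to show that if $A\in\High(\CR,\MLR)$ is low for $\Omega$, then it is PA-complete. We may assume that
$A$ does not compute $\emptyset'$. Apply Lemma~\ref{lem:subclass} to the class of $\{0,1\}$-valued diagonally
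noncomputable functions. Every $Y$ in the resulting class $Q$ satisfies
$\MLR^A\subseteq\CR^A\subseteq\MLR^Y$. Miller~\cite{Mil} proved that if $A$ is low for $\Omega$, then only
countably many $Y$ satisfy $\MLR^A\subseteq\MLR^Y$. So $Q$ is countable. It therefore has an isolated point,
and this point is $A$-computable.
\end{proof}

We end with two questions that our construction does not answer. Can the sequence in
Theorem~\ref{thm:main} be partial computably random? And is there a Kolmogorov--Loveland random sequence that
is not Kolmogorov--Loveland random relative to any noncomputable oracle? The second question is suggested by
the recent theorem of Kjos-Hanssen~\cite{KH} that only the computable sets are low for
Kolmogorov--Loveland randomness.

\end{document}
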